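\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Smooth frames and stable discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
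Let $G$ be a connected linear semisimple Lie group without compact factors, let $\Gamma$ be a lattice in $G$, and let $\pi$ be a discrete series representation. We determine when the $\Gamma$-orbits of $n$ smooth vectors can form a frame or a Riesz sequence for $\pi$, and we show that the vectors can then be taken $K$-finite. This gives the converse of the density theorem for smooth vectors. For a torsion free cocompact lattice, we prove that a sum of members of an $L$-packet has a Riesz basis of this kind if and only if it is stable. We also show that a smooth vector never has an orthonormal orbit under an irreducible lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $G$ is a noncompact connected linear semisimple Lie group without compact factors, $K$ is a maximal compact subgroup, and $\Gamma$ is a lattice in $G$. We write $Z_{\Gamma}$ for the intersection of $\Gamma$ with the center of $G$, and $\Gb=\Gamma/Z_{\Gamma}$. Let $(\pi,H)$ be a discrete series representation of $G$, of formal degree $d(\pi)$. A tuple $\bv=(v_{1},\dots,v_{n})$ of vectors in $H$ \emph{generates} the system
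\begin{equation}\label{eq:system}
\{\pi(\gamma)v_{i}:\ \gamma\in\Gb,\ 1\leq i\leq n\},
\end{equation}
whose members are well defined up to scalars of absolute value $1$. The system is a \emph{frame}, with bounds $0<a\leq b$, if
\[
a\|u\|^{2}\leq\sum_{\gamma,i}|\langle u,\pi(\gamma)v_{i}\rangle|^{2}\leq b\|u\|^{2},\qquad u\in H.
\]
It is a \emph{Riesz sequence}, with bounds $0<a\leq b$, if
\[
a\sum_{\gamma,i}|c_{\gamma,i}|^{2}\leq\Big\|\sum_{\gamma,i}c_{\gamma,i}\pi(\gamma)v_{i}\Big\|^{2}\leq b\sum_{\gamma,i}|c_{\gamma,i}|^{2}
\]
for all finitely supported $c$. It is a \emph{Riesz basis} if it is both.

\bigskip
The study of these systems goes back to the work of Perelomov \cite{Pe} on coherent states in the hyperbolic plane. They are governed by the number
\[
\delta(\pi,\Gamma)=|Z_{\Gamma}|\vol(\Gamma\backslash G)\,d(\pi),
\]
which is the von Neumann dimension of $H$ over $\Gb$, by the formula of Atiyah and Schmid \cite{AS}. The density theorem says that some vector generates a frame if and only if $\delta(\pi,\Gamma)\leq 1$, and that some vector generates a Riesz sequence if and only if $\delta(\pi,\Gamma)\geq 1$. See Bekka \cite{Be}, and Romero and van Velthoven \cite{RV}. These vectors come from the comparison of projections in a von Neumann algebra, which gives no information on their regularity. The problem is to decide when the generators can be taken to be smooth.

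\bigskip
For $G=SL_{2}(\R)$ and $\Gamma$ cocompact, Seip's theorems \cite{Se} on sampling and interpolation in Bergman spaces treat the orbits of reproducing kernels. The same problem has also been studied for projective discrete series of nilpotent groups. There B\'edos, Enstad and van Velthoven \cite{BEV} constructed smooth generators when the density inequality is strict and Kleppner's condition holds. The necessity of the strict inequality is a theorem of Balian--Low type. It was proved in \cite{GRRV} for homogeneous groups, and recently by Enstad and van Velthoven \cite{EV} for all simply connected nilpotent groups. We shall solve the problem for semisimple groups, with no condition on the lattice or on the discrete series.

\begin{theorem}\label{thm:main}
Let $\pi$ be a discrete series representation of $G$, and let $n\geq 1$.
\begin{enumerate}
\item There are $n$ smooth vectors which generate a frame if and only if $\Gamma$ is cocompact and $\delta(\pi,\Gamma)<n$.
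\item There are $n$ smooth vectors which generate a Riesz sequence if and only if $\delta(\pi,\Gamma)>n$.
\end{enumerate}
When such vectors exist, they can be taken $K$-finite, with both bounds arbitrarily close to $1$. Moreover, the tuples of $K$-finite vectors which generate a frame, respectively a Riesz sequence, are then dense in $H^{n}$.
\end{theorem}

If $\pi$ is holomorphic, then $H$ is a weighted Bergman space on a bounded symmetric domain, and the $K$-finite generators are polynomials.

\bigskip
By Theorem \ref{thm:main}, smooth vectors never generate a Riesz basis for a single discrete series. The situation changes if we allow finite direct sums. The discrete series is partitioned into $L$-packets $\Pi(F)$, where $F$ is an irreducible finite dimensional representation of $G$, and $\Pi(F)$ is the set of discrete series with the infinitesimal character of $F$. A direct sum of members of $\Pi(F)$ is \emph{stable} if all the members occur with the same multiplicity. This is the usual notion of stability for its character.

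\begin{theorem}\label{thm:stable}
Suppose that $\Gamma$ is torsion free and cocompact, and that $\pi$ is a nonzero finite direct sum of members of $\Pi(F)$. Then $\pi$ has a Riesz basis generated by finitely many smooth vectors if and only if $\pi$ is stable.

If every member occurs with multiplicity $m$, the number of generators is $m\,|\chi(\Gamma)|\dim F$. They can be taken $K$-finite, with both bounds arbitrarily close to $1$.
\end{theorem}

For example, let $\Gamma$ be the fundamental group of a closed oriented hyperbolic surface of genus $g$, acting on the circle, and take $F=\C$. Then there are $2g-2$ trigonometric polynomials whose compositions with the elements of $\Gamma$ form a Riesz basis of the Sobolev space $H^{1/2}(S^{1})/\C$. The holomorphic half of this space has no such basis. One can compare this with the Wilson bases of \cite{DJJ}, which avoid the Balian--Low theorem by pairing positive and negative frequencies.

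\bigskip
There is also a criterion for sums which meet several packets. Let $W$ and $W_{K}$ be the Weyl groups of $G_{\C}$ and $K$, and let $N$ be the number of positive roots. We write $\pi_{\lambda}$ for the discrete series with Harish-Chandra parameter $\lambda$, and $\varepsilon(\lambda)$ for the sign of $\prod_{\alpha>0}\langle\lambda,\alpha\rangle$.

\begin{theorem}\label{thm:harmonic}
Suppose that $\Gamma$ is torsion free and cocompact, and that $\pi=\pi_{\lambda_{1}}\oplus\dots\oplus\pi_{\lambda_{t}}$, with $t\geq1$. Some positive multiple of $\pi$ has a Riesz basis generated by finitely many smooth vectors, or equivalently by finitely many $K$-finite vectors, if and only if
\begin{equation}\label{eq:harm}
\sum_{j=1}^{t}\sum_{s\in W_{K}}\varepsilon(s\lambda_{j})\,h(s\lambda_{j})=0
\end{equation}
for every $W$-harmonic polynomial $h$ of degree less than $N$.
\end{theorem}

Finally, the bounds of a Riesz sequence can be made close to $1$, but they cannot both be made equal to $1$.

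\begin{theorem}\label{thm:ortho}
Suppose that $\Gamma$ is irreducible, and that $v$ is a nonzero smooth vector in a finite direct sum $\pi$ of discrete series. Then $\langle\pi(\gamma)v,v\rangle\neq 0$ for infinitely many $\gamma\in\Gamma$. In particular, $v$ does not generate an orthonormal system.
\end{theorem}

\bigskip
We complete the space of smooth vectors to a Hilbert module over a reduced twisted $C^{*}$-algebra of $\Gb$. This point of view is due to Rieffel \cite{Ri2} and Luef \cite{Lu} for Gabor frames. The idea of producing generators by strict comparison is taken from \cite{BEV}. For our lattices, strict comparison is a recent theorem of Vigdorovich \cite{V}, which rests on the work of Robert \cite{Rob}, of Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP}, and of Ozawa \cite{O}. If $\Gamma$ is cocompact and $\delta(\pi,\Gamma)\neq n$, the existence of generators follows by combining these works with Harish-Chandra's estimates. If $\Gamma$ is not cocompact, the module is not finitely generated, and we compare positive elements instead of projections.

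\bigskip
At the critical density the trace gives no information, and the answer depends on the class of the module in $K$-theory. Such classes were used as obstructions to localized Wannier bases by Ludewig and Thiang \cite{LT}. We compute the class from the Dirac operators of Parthasarathy \cite{Pa} and Atiyah and Schmid \cite{AS}, as is done for $C^{*}_{r}(G)$ in \cite{La}. Kasparov's injectivity theorem \cite{Ka} then reduces the question to the invariant theory of $W$, and this is where stability appears.

\bigskip
The paper is arranged in the following way. In section \ref{sec:pre}, we construct the Hilbert module. In section \ref{sec:dens}, we obtain the necessary conditions which come from the trace. In section \ref{sec:ex}, we construct $K$-finite generators away from the critical density. In section \ref{sec:dirac}, we identify the class of the module with the index of a Dirac operator, and in section \ref{sec:harm} we decide when this class is a multiple of the class of a point. The first three theorems are proved in section \ref{sec:main}. In section \ref{sec:ortho}, we prove Theorem \ref{thm:ortho}.

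\bigskip
\section{Preliminaries and Hilbert modules of discrete series}\label{sec:pre}

\subsection{Notation}

We regard $G$ as a connected real form of a connected complex semisimple group $G_{\C}$, and we fix a Haar measure on $G$. Inner products are linear in the first variable. Throughout the paper,
\[
(\pi,H)=(\pi_{1},H_{1})\oplus\dots\oplus(\pi_{t},H_{t}),\qquad t\geq1,
\]
is a finite direct sum of discrete series. Except in section \ref{sec:ortho}, we assume that $Z_{\Gamma}$ acts on $H$ by scalars. This is automatic if $\pi$ is irreducible, or if $\Gamma$ is torsion free. We set
\[
\delta=|Z_{\Gamma}|\vol(\Gamma\backslash G)\sum_{j}d(\pi_{j}).
\]
We fix $K$-finite vectors $e_{j}\in H_{j}$ with $\|e_{j}\|^{2}=d(\pi_{j})$. The orthogonality relations become
\begin{equation}\label{eq:schur}
\sum_{j}\int_{G}|\langle u,\pi(g)e_{j}\rangle|^{2}\,dg=\|u\|^{2},\qquad u\in H.
\end{equation}

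\bigskip
We write $H^{\infty}$ for the Fr\'echet space of smooth vectors. The $K$-finite vectors are dense in $H^{\infty}$. Any $G$-invariant subspace of $H^{\infty}$ which is dense in $H$ is also dense in $H^{\infty}$. Indeed, its closure in $H^{\infty}$ is stable under the $K$-isotypical projections. These have finite rank, so the closure contains all the $K$-finite vectors.

Let $|g|$ be the distance from $K$ to $gK$ in $G/K$. By the theorem of Casselman and Wallach \cite[\S 11.8]{W2}, every $u\in H^{\infty}$ can be written as
\begin{equation}\label{eq:cw}
u=\sum_{j}\pi(f_{j})e_{j},\qquad\text{where}\quad\int_{G}|f_{j}(g)|e^{r|g|}\,dg<\infty\quad\text{for all }r>0.
\end{equation}

\subsection{Matrix coefficients}

Let $\Xi$ be Harish-Chandra's spherical function. Its basic properties can be found in \cite[\S 4.5]{W1}. We fix $l>0$ such that $\Xi(g)^{2}(1+|g|)^{-l}$ is integrable, and we set
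\[
\varphi(g)=\Xi(g)(1+|g|)^{-l},\qquad \theta(R)=\int_{|g|\geq R}\Xi(g)\varphi(g)\,dg.
\]
Then $\varphi$ is square integrable, and $\theta(R)$ tends to $0$ as $R$ tends to infinity. The function $\varphi$ is bi-invariant under $K$, it is invariant under inversion, and there is $r_{1}>0$ such that
\begin{equation}\label{eq:slow}
\varphi(xgy)\leq e^{r_{1}(|x|+|y|)}\varphi(g),\qquad x,g,y\in G.
\end{equation}

\begin{lemma}\label{lem:coef}
\begin{enumerate}
\item For $u,v\in H^{\infty}$, there is $C>0$ such that $|\langle\pi(g)u,v\rangle|\leq C\varphi(g)$ for all $g\in G$.
\item If $f$ is a measurable function on $G$ with $|f|\leq\varphi$, which vanishes for $|g|<R$, then the kernel $f(x^{-1}y)$ defines an operator on $L^{2}(G)$ of norm at most $\theta(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $K$-finite coefficients of a discrete series are Schwartz functions \cite{HC}, so (1) holds for $u=v=e_{j}$. The general case follows from \eqref{eq:cw} and \eqref{eq:slow}.

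For (2), we may assume that $f=\varphi$ on the set $|g|\geq R$. The kernel is then nonnegative and symmetric. Since $\int_{K}\Xi(xkz)\,dk=\Xi(x)\Xi(z)$, we have
\[
\int_{G}f(x^{-1}y)\Xi(y)\,dy=\int_{G}f(z)\Xi(xz)\,dz=\theta(R)\,\Xi(x).
\]
The Schur test gives the required bound.
\end{proof}

\subsection{The Hilbert module}

We choose representatives in $\Gamma$ for the elements of $\Gb$, with $1$ representing $1$. Then
\[
\pi(\gamma)\pi(\beta)=\omega(\gamma,\beta)\pi(\gamma\beta),\qquad\gamma,\beta\in\Gb,
\]
for a $2$-cocycle $\omega$ of absolute value $1$. Let $\{\one_{\gamma}\}$ be the standard basis of $\ell^{2}=\ell^{2}(\Gb)$. We define unitary operators $U_{\beta}$ by
\[
U_{\beta}\one_{\gamma}=\omega(\gamma,\beta)\one_{\gamma\beta},
\]
and we denote by $A$ the $C^{*}$-algebra which they generate. It is a reduced twisted group $C^{*}$-algebra of $\Gb$, in its right regular form. It has the faithful trace $\tau(a)=\langle a\one_{1},\one_{1}\rangle$. We extend $\tau$ to $M_{n}(A)$ by summing over the diagonal, so that $\tau(1_{n})=n$.

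For $v\in H$, we define $T_{v}$ on finitely supported functions by $T_{v}\one_{\gamma}=\pi(\gamma)v$.

\begin{lemma}\label{lem:module}
If $u,v\in H^{\infty}$, then $T_{v}$ extends to a bounded operator from $\ell^{2}$ to $H$, and
\[
T_{v}U_{\beta}=T_{\pi(\beta)v},\qquad T_{u}^{*}T_{v}=\sum_{\beta\in\Gb}\langle v,\pi(\beta)u\rangle U_{\beta}\in A.
\]
The map $v\mapsto T_{v}$ is continuous from $H^{\infty}$ to $B(\ell^{2},H)$, with the operator norm.
\end{lemma}

\begin{proof}
We first show that the series converges in norm. Choose a compact neighborhood $\mathcal{U}$ of $1$ such that the sets $\gamma\,\mathcal{U}$, $\gamma\in\Gamma$, are disjoint, and such that $|x|\leq1$ on $\mathcal{U}$. For $\xi\in\ell^{2}$, let $\widetilde{\xi}$ be the function on $G$ which equals $|\xi(\gamma)|$ on $\gamma\,\mathcal{U}$ for each of our representatives $\gamma$, and which vanishes elsewhere. Let $a$ be a finite partial sum of the series, taken over elements with $|\beta|\geq R+2$. By Lemma \ref{lem:coef} and \eqref{eq:slow},
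\[
|\langle a\xi,\xi'\rangle|\leq C\iint_{|x^{-1}y|\geq R}\varphi(x^{-1}y)\,\widetilde{\xi}(x)\,\widetilde{\xi'}(y)\,dx\,dy\leq C'\theta(R)\|\xi\|\|\xi'\|,
\]
where $C'$ depends only on $u$, $v$ and $\mathcal{U}$. So the series converges to an element $a(u,v)$ of $A$.

We have
\[
\langle T_{v}\one_{\gamma},T_{u}\one_{\gamma\beta}\rangle=\omega(\gamma,\beta)\langle v,\pi(\beta)u\rangle=\langle a(u,v)\one_{\gamma},\one_{\gamma\beta}\rangle.
\]
Taking $u=v$, we see that $T_{v}$ is bounded, and then $T_{u}^{*}T_{v}=a(u,v)$ in general. The formula for $T_{v}U_{\beta}$ is immediate from the definitions. The continuity follows from the closed graph theorem.
\end{proof}

\bigskip
We denote by $E=E_{\pi}$ the closure of $\{T_{v}:v\in H^{\infty}\}$ in $B(\ell^{2},H)$. By Lemma \ref{lem:module}, $E$ is a separable right Hilbert $A$-module, with inner product $X^{*}Y$. The operators $T_{v}$ with $v$ a $K$-finite vector are dense in $E$. Every $X\in E$ equals $T_{v}$ for the vector $v=X\one_{1}$, and $\|v\|\leq\|X\|$. We also have $E_{\pi\oplus\pi'}=E_{\pi}\oplus E_{\pi'}$.

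We regard the elements of $E^{n}$ as rows, that is, as operators
\[
X=T_{\bv}=(T_{v_{1}},\dots,T_{v_{n}}):(\ell^{2})^{n}\longrightarrow H.
\]
The tuple $\bv$ generates a frame if and only if $XX^{*}$ is invertible, which means that $X$ is surjective. It generates a Riesz sequence if and only if $X^{*}X$ is invertible, which means that $X$ is bounded below. The best bounds are the endpoints of the spectrum of $XX^{*}$, respectively $X^{*}X$. Both conditions are open in $E^{n}$.

In either case, $0$ is not a limit point of the spectrum of $X^{*}X$. The function $f$ with $f(0)=0$ and $f(x)=x^{-1/2}$ for $x>0$ is therefore continuous on this spectrum. It follows that the \emph{polar part} $Xf(X^{*}X)$ of $X$ belongs to $E^{n}$. It is a coisometry if $X$ is surjective, and an isometry if $X$ is bounded below.

\bigskip
\section{Formal degree and density inequalities}\label{sec:dens}

Let $\mathcal{F}\subset G$ be a Borel fundamental domain for $\Gamma\backslash G$, which we take relatively compact if $\Gamma$ is cocompact. We can write \eqref{eq:schur} as a weakly convergent integral
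\begin{equation}\label{eq:resol}
1_{H}=|Z_{\Gamma}|\sum_{j}\int_{\mathcal{F}}T_{\pi(g)e_{j}}T_{\pi(g)e_{j}}^{*}\,dg.
\end{equation}
For a bounded operator $L$ on $H$ which commutes with $\pi(\Gamma)$, we set
\[
\Tr(L)=|Z_{\Gamma}|\sum_{j}\int_{\Gamma\backslash G}\langle L\pi(g)e_{j},\pi(g)e_{j}\rangle\,dg.
\]
This is a positive linear form with $\Tr(1_{H})=\delta$. It is faithful, since the vectors $\pi(g)e_{j}$ span a dense subspace. If $X=T_{\bv}$ belongs to $E^{n}$, then $XX^{*}$ commutes with $\pi(\Gamma)$. Unfolding the integral and applying \eqref{eq:schur}, we obtain
\begin{equation}\label{eq:trace}
\Tr(XX^{*})=\sum_{i,j}\int_{G}|\langle\pi(g)e_{j},v_{i}\rangle|^{2}\,dg=\sum_{i}\|v_{i}\|^{2}=\tau(X^{*}X).
\end{equation}

The next lemma is the usual density theorem, in the form that we need.

\begin{lemma}\label{lem:density}
Let $X\in E^{n}$. If $X$ is surjective, then $\delta\leq n$. If $X$ is bounded below, then $\delta\geq n$. In either case, $\delta=n$ if and only if $X$ is invertible.
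\end{lemma}

\begin{proof}
Let $Q$ be the polar part of $X$. If $X$ is surjective, then $\delta=\Tr(QQ^{*})=\tau(Q^{*}Q)\leq n$, with equality if and only if $Q^{*}Q=1_{n}$. If $X$ is bounded below, then $n=\tau(Q^{*}Q)=\Tr(QQ^{*})\leq\delta$, with equality if and only if $QQ^{*}=1_{H}$.
\end{proof}

\begin{lemma}\label{lem:cusp}
If finitely many smooth vectors generate a frame, then $\Gamma$ is cocompact.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $\mathcal{U}$ of $1$ such that the sets $\mathcal{U}\gamma$, $\gamma\in\Gamma$, are disjoint, and such that $|x|\leq 1$ on $\mathcal{U}$. For every $g\in G$, the sets $\mathcal{U}\gamma g$ are disjoint and have the same volume as $\mathcal{U}$. Set $R(g)=\min_{\gamma\in\Gamma}|\gamma g|$. If $v_{1},\dots,v_{n}$ are smooth, then Lemma \ref{lem:coef} and \eqref{eq:slow} give
\[
\sum_{\gamma,i}|\langle\pi(g)e_{1},\pi(\gamma)v_{i}\rangle|^{2}\leq C\sum_{\gamma\in\Gamma}\varphi(\gamma g)^{2}\leq C'\int_{|x|\geq R(g)-1}\varphi(x)^{2}\,dx,
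\]
with $C'$ independent of $g$. If $\Gamma$ is not cocompact, then $R(g)$ is unbounded, and the right hand side can be made arbitrarily small. Since $\|\pi(g)e_{1}\|$ is constant, there is no lower frame bound.
\end{proof}

\begin{lemma}\label{lem:riemann}
\begin{enumerate}
\item If $\delta>n$, there are $k\geq1$ and $Y\in E^{k}$ such that $\tau(Y^{*}Y)>n\|Y\|^{2}$.
\item If $\Gamma$ is cocompact, there are $k\geq 1$ and $Q_{0}\in E^{k}$ such that $Q_{0}Q_{0}^{*}=1_{H}$. The projection $p=Q_{0}^{*}Q_{0}\in M_{k}(A)$ has trace $\delta$, and $E$ is isomorphic to $pA^{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a relatively compact Borel subset of $\mathcal{F}$, and let $L_{\Omega}$ be the part of the integral \eqref{eq:resol} taken over $\Omega$. Then $0\leq L_{\Omega}\leq 1$. By Lemma \ref{lem:module}, the integrand is uniformly continuous in norm on $\Omega$. Given $\eta>0$, we divide $\Omega$ into finitely many small Borel sets $\Omega_{i}$, choose $g_{i}\in\Omega_{i}$, and let $Y$ be the row attached to the vectors
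\[
\big(|Z_{\Gamma}|\vol(\Omega_{i})\big)^{1/2}\pi(g_{i})e_{j}.
\]
Then $YY^{*}$ is a Riemann sum for $L_{\Omega}$. If the sets $\Omega_{i}$ are small enough, we have
\[
\|YY^{*}-L_{\Omega}\|<\eta,\qquad\tau(Y^{*}Y)=\delta\,\vol(\Omega)/\vol(\mathcal{F}).
\]
In particular $\|Y\|^{2}<1+\eta$. We obtain (1) by taking $\Omega$ large and $\eta$ small.

For (2), we take $\Omega=\mathcal{F}$ and $\eta<1$. Then $Y$ is surjective, and we let $Q_{0}$ be its polar part. The trace of $p$ is given by \eqref{eq:trace}. The map $X\mapsto Q_{0}^{*}X$ is an isomorphism from $E$ onto $pA^{k}$, whose inverse is multiplication by $Q_{0}$.
\end{proof}

Thus, if $\Gamma$ is cocompact, $E_{\pi}$ is a finitely generated projective module. It has a class $[E_{\pi}]=[p]$ in $K_{0}(A)$, of trace $\delta$.

\bigskip
\section{Strict comparison and $K$-finite generators}\label{sec:ex}

For a positive matrix $a$ over $A$, we set $d_{\tau}(a)=\lim_{k\to\infty}\tau(a^{1/k})$. We have $\tau(a)\leq\|a\|\,d_{\tau}(a)$, and $d_{\tau}(a)=\tau(a)$ if $a$ is a projection.

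Vigdorovich \cite[Theorem 1.4]{V} proved that every reduced twisted $C^{*}$-algebra of a nontrivial linear group with trivial amenable radical is selfless. The group $\Gb$ is a lattice in the adjoint group of $G$. An amenable normal subgroup of $\Gb$ is virtually solvable by the Tits alternative, and is therefore trivial by the Borel density theorem. So $A$ is selfless. By Robert's theorem \cite[Theorem 3.1]{Rob}, this has the following consequences.

\begin{theorem}[Vigdorovich, Robert]\label{thm:selfless}
The algebra $A$ is simple. It has stable rank one, that is, its invertible elements are dense. It has strict comparison: if $a$ and $b$ are positive matrices over $A$ with $d_{\tau}(a)<d_{\tau}(b)$, then $a$ is a norm limit of matrices $x^{*}bx$, where $x$ is a rectangular matrix over $A$.
\end{theorem}

We shall use two standard properties of stable rank one. First, it passes to $M_{n}(A)$, and to every separable $C^{*}$-algebra which is Morita equivalent to $A$, after adjoining a unit if necessary. See \cite[Theorems 3.3 and 3.6]{Ri1} and \cite{BGR}. Secondly, two projections over $A$ with the same class in $K_{0}(A)$ are Murray--von Neumann equivalent \cite[Proposition 6.5.1]{Bl}.

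\begin{proposition}\label{prop:exist}
\begin{enumerate}
\item If $\Gamma$ is cocompact and $\delta<n$, then $E^{n}$ contains a coisometry, and the surjective elements are dense in $E^{n}$.
\item If $\delta>n$, then $E^{n}$ contains an isometry, and the elements which are bounded below are dense in $E^{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). Let $Q_{0}$ and $p$ be as in Lemma \ref{lem:riemann}. Since $d_{\tau}(p)<d_{\tau}(1_{n})$, there is $x\in M_{n\times k}(A)$ such that $\|x^{*}x-p\|<1$. Then $px^{*}xp$ is invertible in $pM_{k}(A)p$, and the matrix $w=(px^{*}xp)^{-1/2}px^{*}$ satisfies $ww^{*}=p$. So $Q=Q_{0}w$ is a coisometry in $E^{n}$.

If $X\in E^{n}$, we approximate $Q^{*}X\in M_{n}(A)$ by an invertible matrix $y$. Then $Qy$ is surjective, and it is close to $QQ^{*}X=X$.

We now prove (2). Let $Y$ be as in Lemma \ref{lem:riemann}(1). Then $d_{\tau}(Y^{*}Y)>n=d_{\tau}(1_{n})$. So there is $x\in M_{k\times n}(A)$ such that $\|x^{*}Y^{*}Yx-1_{n}\|<1$. The element $Yx\in E^{n}$ is bounded below, and its polar part $Q$ is an isometry.

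Let $B\subset B(H)$ be the closed span of the operators $X_{1}X_{2}^{*}$, with $X_{1},X_{2}\in E$. It is a separable $C^{*}$-algebra which acts nondegenerately on $H$, and $BE\subset E$. Since $A$ is simple, the module $E$ is full. So $B$ is Morita equivalent to $A$, and the invertible elements are dense in $B+\C1_{H}$. If $X\in E^{n}$, we approximate $XQ^{*}\in B$ by an invertible element $y$ of $B+\C 1_{H}$. Then $yQ\in E^{n}$ is bounded below, and it is close to $XQ^{*}Q=X$.
\end{proof}

At the critical density, we have the following criterion.

\begin{proposition}\label{prop:basis}
Suppose that $\Gamma$ is cocompact. The following conditions are equivalent.
\begin{enumerate}
\item There are $n$ smooth vectors which generate a Riesz basis.
\item There are $n$ $K$-finite vectors which generate a Riesz basis, with bounds arbitrarily close to $1$.
\item $[E_{\pi}]=n[1]$ in $K_{0}(A)$.
\end{enumerate}
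\end{proposition}

\begin{proof}
It is clear that (2) implies (1). If (1) holds, there is an invertible $X\in E^{n}$. Multiplication by $X$ is an isomorphism from $A^{n}$ onto $E$, with inverse $(X^{*}X)^{-1}X^{*}$. This gives (3).

If (3) holds, there is $w\in M_{k\times n}(A)$ with $ww^{*}=p$ and $w^{*}w=1_{n}$. Then $Q_{0}w\in E^{n}$ is unitary. We obtain (2) by approximating it in norm by $T_{\bv}$, with $\bv$ a tuple of $K$-finite vectors.
\end{proof}

\bigskip
\section{Dirac operators and the class of a discrete series}\label{sec:dirac}

In this section and the next one, $\Gamma$ is torsion free and cocompact. Then $A$ is $C^{*}_{r}(\Gamma)$, and $M=\Gamma\backslash G/K$ is a closed connected orientable manifold of nonpositive curvature.

\bigskip
Let $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ be the Cartan decomposition, and let $T\subset K$ be a compact Cartan subgroup of $G$, with Lie algebra $\mathfrak{t}$. We fix a system of positive roots $\Phi^{+}=\Phi^{+}_{c}\sqcup\Phi^{+}_{n}$, divided into compact and noncompact roots. We write $\rho$ and $\rho_{c}$ for the half sums of $\Phi^{+}$ and $\Phi_{c}^{+}$, and we set
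\[
N=|\Phi^{+}|,\qquad q=|\Phi^{+}_{n}|=\tfrac{1}{2}\dim M>0.
\]
A Harish-Chandra parameter is a regular element $\lambda\in i\mathfrak{t}^{*}$ which is dominant for $\Phi_{c}^{+}$, and such that $\lambda-\rho$ is the differential of a character of $T$.

Let $\widetilde{K}$ be a connected covering of $K$, of degree at most $2$, on which the spin module $S=S^{+}\oplus S^{-}$ of $\mathfrak{p}$ is defined. We choose the grading so that $S^{+}-S^{-}$ has the character
\begin{equation}\label{eq:spin}
\prod_{\alpha\in\Phi^{+}_{n}}(e^{\alpha/2}-e^{-\alpha/2}).
\end{equation}
Let $V_{\lambda}$ be the irreducible representation of $\widetilde{K}$ with highest weight $\lambda-\rho_{c}$. Then $V_{\lambda}\otimes S$ is a representation of $K$. It defines a homogeneous Clifford module $\mathcal{V}_{\lambda}=\mathcal{V}_{\lambda}^{+}\oplus\mathcal{V}_{\lambda}^{-}$ on $G/K$, with a self-adjoint Dirac operator $D_{\lambda}$.

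According to \cite{Pa} and \cite[Theorem 9.3]{AS}, the $L^{2}$-kernel of $D_{\lambda}$ is the irreducible representation $\pi_{\lambda}$. It lies in the even part, if the grading is defined by the positive system for which $\lambda$ is dominant. Passing to that system multiplies \eqref{eq:spin} by $\varepsilon(\lambda)$. So with our fixed grading, the kernel lies in $L^{2}(\mathcal{V}_{\lambda}^{\varepsilon(\lambda)})$. We write $P$ for the orthogonal projection onto it.

\bigskip
The next lemma is known in the study of Dirac induction, see \cite[\S 2]{La}. We include a proof.

\begin{lemma}\label{lem:gap}
The point $0$ is isolated in the spectrum of $D_{\lambda}$ on $L^{2}(\mathcal{V}_{\lambda})$.
\end{lemma}

\begin{proof}
Set $V'=V_{\lambda}\otimes S$, so that $L^{2}(\mathcal{V}_{\lambda})=(L^{2}(G)\otimes V')^{K}$. Let $\mathcal{B}$ be the corner of $C^{*}_{r}(G)\otimes\End(V')$ cut out by averaging over $K$. It acts faithfully on $L^{2}(\mathcal{V}_{\lambda})$ by right convolution. Its irreducible representations are the nonzero spaces $(H_{\sigma}\otimes V')^{K}$, where $\sigma$ is an irreducible tempered representation of $G$, and these spaces are finite dimensional. The heat operator $e^{-D_{\lambda}^{2}}$ belongs to $\mathcal{B}$. It acts on $(H_{\sigma}\otimes V')^{K}$ as $e^{-D_{\sigma}^{2}}$, where $D_{\sigma}$ is the algebraic Dirac operator. The entries of the convolution kernel of $P$ are $K$-finite coefficients of $\pi_{\lambda}$. So $P$ also belongs to $\mathcal{B}$, by Lemma \ref{lem:coef}.

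Set $b=e^{-D_{\lambda}^{2}}-P$. Then $0\leq b\leq 1$, and we have to show that $\|b\|<1$. Suppose that $\|b\|=1$. The norm is attained in an irreducible representation of $\mathcal{B}$, so $b$ has the eigenvalue $1$ on some $(H_{\sigma}\otimes V')^{K}$. Since $b\leq e^{-D_{\lambda}^{2}}$, the operator $D_{\sigma}$ has a nonzero kernel on this space. Huang and Pand\v{z}i\'c \cite{HP} proved that if a $\widetilde{K}$-type of highest weight $\nu$ occurs in the kernel of the Dirac operator on $H_{\sigma}\otimes S$, then $\sigma$ has the infinitesimal character $\nu+\rho_{c}$. Applying this to the dual of $V_{\lambda}$, we see that $\sigma$ has the infinitesimal character $-\lambda$.

Now $\sigma$ is a summand of a representation which is unitarily induced from a discrete series of a cuspidal parabolic subgroup \cite{CHH}, \cite[Chapter 5]{W1}. Its infinitesimal character therefore has the form $(\lambda',i\nu')$ on a Cartan subalgebra $\mathfrak{t}'\oplus\mathfrak{a}'$, where $\mathfrak{a}'$ is the split component of the parabolic subgroup and $\nu'$ is real. Since $\lambda$ is real on all coroots, $\nu'=0$. If $\mathfrak{a}'\neq0$, this Cartan subalgebra is not fundamental. It then has a real root, which is orthogonal to $(\lambda',0)$. This contradicts the regularity of $\lambda$. So $\sigma$ is a discrete series.

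It follows that $(H_{\sigma}\otimes V')^{K}$ occurs as a $\mathcal{B}$-submodule of $L^{2}(\mathcal{V}_{\lambda})$, and $b$ has the eigenvalue $1$ on $L^{2}(\mathcal{V}_{\lambda})$. But $b=f(D_{\lambda})$, where $f(0)=0$ and $f(x)=e^{-x^{2}}$ for $x\neq0$. This function does not take the value $1$, and we have a contradiction.
\end{proof}

\bigskip
The operator $D_{\lambda}$ descends to $M$, and defines a class $[D_{\lambda}]$ in the $K$-homology group $K_{0}(M)$. Let
\[
\mu:K_{0}(M)\longrightarrow K_{0}(C^{*}_{r}(\Gamma))
\]
be the assembly map. It sends the class $[\pt]$ of a point to $[1]$. It sends the class of a Dirac operator to its index with coefficients in the Mishchenko bundle, see \cite{BCH} and \cite{Roe}. Since $M$ has nonpositive curvature, $\mu$ is injective, by the theorem of Kasparov \cite{Ka}. See also \cite[\S 7]{BCH}.

For $\pi=\pi_{\lambda_{1}}\oplus\dots\oplus\pi_{\lambda_{t}}$, we set
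\[
x_{\pi}=\sum_{j}\varepsilon(\lambda_{j})[D_{\lambda_{j}}]\in K_{0}(M).
\]

\begin{proposition}\label{prop:index}
We have $[E_{\pi}]=\mu(x_{\pi})$. Consequently, $\pi$ has a Riesz basis generated by finitely many smooth vectors if and only if $x_{\pi}=n[\pt]$ for some $n\in\Z$. In that case $n=\delta>0$, and $n$ is the number of generators.
\end{proposition}

\begin{proof}
Both sides of the first formula are additive, so we may take $\pi=\pi_{\lambda}$, realized on the kernel of $D_{\lambda}$. For $s\in C^{\infty}_{c}(\mathcal{V}_{\lambda})$, we define $T_{s}:\ell^{2}\to L^{2}(\mathcal{V}_{\lambda})$ by $T_{s}\one_{\gamma}=\gamma s$. The norm closure $\mathcal{M}$ of these operators is the Hilbert $A$-module of $L^{2}$-sections on $M$ with coefficients in the Mishchenko bundle, and $\mathcal{M}\otimes_{A}\ell^{2}=L^{2}(\mathcal{V}_{\lambda})$. The operator $D_{\lambda}$ defines a regular self-adjoint operator on $\mathcal{M}$, with compact resolvent, whose index is $\mu[D_{\lambda}]$.

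Since $A$ acts faithfully on $\ell^{2}$, the adjointable operators on $\mathcal{M}$ act faithfully on $L^{2}(\mathcal{V}_{\lambda})$, and this action respects the functional calculus of $D_{\lambda}$. By Lemma \ref{lem:gap}, we have $P=f(D_{\lambda})$ for a function $f\in C_{c}(\R)$. So $P$ is a compact projection on $\mathcal{M}$, and $D_{\lambda}$ is invertible on its complement. Therefore
\[
\mu[D_{\lambda}]=[P\mathcal{M}^{+}]-[P\mathcal{M}^{-}]=\varepsilon(\lambda)[P\mathcal{M}].
\]
We have $PT_{s}=T_{Ps}$. The vectors $Ps$ form a $G$-invariant subspace of $H^{\infty}$ which is dense in $H$, and hence in $H^{\infty}$. By Lemma \ref{lem:module}, $P\mathcal{M}=E_{\pi}$. This proves the first formula.

Since $\mu$ is injective, $x_{\pi}=n[\pt]$ if and only if $[E_{\pi}]=n[1]$. Taking the trace, we then have $n=\delta>0$. The remaining assertions follow from Proposition \ref{prop:basis}.
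\end{proof}

\bigskip
\section{Harmonic polynomials and stable packets}\label{sec:harm}

We keep the assumptions of section \ref{sec:dirac}. Let $\C[\mathfrak{t}]$ be the algebra of polynomial functions on $\mathfrak{t}$. The $W$-invariant polynomials without constant term generate an ideal $I$ in $\C[\mathfrak{t}]$, and an ideal $J$ in $\C[\mathfrak{t}]^{W_{K}}$.

A polynomial $h$ on $\mathfrak{t}^{*}_{\C}$ defines a differential operator $\partial(h)$ on $\mathfrak{t}$ with constant coefficients. For a power series $f$ on $\mathfrak{t}$, we set $(h,f)=(\partial(h)f)(0)$. This pairing is perfect in each degree, and
\begin{equation}\label{eq:pair}
(h,e^{\lambda})=h(\lambda).
\end{equation}
The polynomial $h$ is \emph{$W$-harmonic} if $(h,I)=0$. The harmonic polynomials form a graded space $\mathcal{H}$, whose highest degree is $N$, and whose component of degree $N$ has dimension one. Every polynomial on $\mathfrak{t}_{\C}^{*}$ is a sum of products of a harmonic polynomial and a $W$-invariant polynomial. See \cite[Chapter III, \S 3]{He}.

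\bigskip
Let $V_{\pi}$ be the virtual representation $\sum_{j}\varepsilon(\lambda_{j})V_{\lambda_{j}}$ of $\widetilde{K}$. We regard its character $\psi_{\pi}$ as a $W_{K}$-invariant power series on $\mathfrak{t}$. Since $\varepsilon(s\lambda)=\det(s)\varepsilon(\lambda)$, the Weyl character formula gives
\begin{equation}\label{eq:weyl}
\psi_{\pi}\prod_{\alpha\in\Phi_{c}^{+}}(e^{\alpha/2}-e^{-\alpha/2})=\sum_{j}\sum_{s\in W_{K}}\varepsilon(s\lambda_{j})\,e^{s\lambda_{j}}.
\end{equation}

\begin{lemma}\label{lem:alg}
The identity \eqref{eq:harm} holds for all harmonic polynomials of degree less than $N$ if and only if the homogeneous components of $\psi_{\pi}$ of degree less than $q$ belong to $J$.
\end{lemma}

\begin{proof}
Let $\widehat{I}$ be the set of power series whose components of degree less than $N$ belong to $I$. This is an ideal. By \eqref{eq:pair}, the first condition says that the right hand side of \eqref{eq:weyl} belongs to $\widehat{I}$. The product on the left hand side is equal to $\varpi_{c}=\prod_{\alpha\in\Phi_{c}^{+}}\alpha$, multiplied by an invertible power series. So the condition is equivalent to $\varpi_{c}\psi_{\pi}\in\widehat{I}$.

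The polynomial $\varpi_{c}$ is homogeneous of degree $N-q$. It remains to show that for $f\in\C[\mathfrak{t}]^{W_{K}}$, we have $\varpi_{c}f\in I$ if and only if $f\in J$. One direction is clear. Suppose that $\varpi_{c}f=\sum_{i}a_{i}b_{i}$, where each $a_{i}$ is $W$-invariant without constant term. Averaging over $W_{K}$ against the sign character, we may assume that each $b_{i}$ is skew under $W_{K}$. Then $b_{i}=\varpi_{c}b_{i}'$, with $b_{i}'$ invariant under $W_{K}$. So $f=\sum_{i}a_{i}b_{i}'$ belongs to $J$.
\end{proof}

\begin{proposition}\label{prop:rational}
Some positive multiple of $x_{\pi}$ belongs to $\Z[\pt]$ if and only if \eqref{eq:harm} holds for all harmonic polynomials of degree less than $N$.
\end{proposition}

\begin{proof}
The principal $K$-bundle $\Gamma\backslash G\to M$, with its canonical connection, has a Chern--Weil homomorphism
\[
\kappa:\C[\mathfrak{t}]^{W_{K}}\longrightarrow H^{*}(M,\C),
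\]
which doubles the degree. We claim that its kernel is $J$. The Chern--Weil forms come from $G$-invariant forms on $G/K$. They are parallel, and hence harmonic. So $\kappa(f)=0$ if and only if the corresponding element of $(\Lambda\mathfrak{p}_{\C}^{*})^{K}$ vanishes. The same holds on the compact dual $G_{u}/K$, whose curvature differs only by a sign. Since $G_{u}$ and $K$ have the same rank, the Chern--Weil homomorphism of $G_{u}/K$ has the kernel $J$, by Borel's theorem \cite{Bo}. This proves the claim.

Let $\ch(V_{\pi})=\kappa(\psi_{\pi})$, with the usual normalization in each degree. For a complex vector bundle $\mathcal{E}$ on $M$, the index theorem for Clifford modules \cite[Chapter 4]{BGV} gives
\[
\langle x_{\pi},[\mathcal{E}]\rangle=\int_{M}\widehat{A}(M)\ch(V_{\pi})\ch(\mathcal{E}),
\]
for a suitable orientation of $M$. On the other hand, $\langle[\pt],[\mathcal{E}]\rangle$ is the rank of $\mathcal{E}$. This pairing identifies $K_{0}(M)\otimes\Q$ with the dual of $K^{0}(M)\otimes\Q$, and the Chern character identifies $K^{0}(M)\otimes\Q$ with the even rational cohomology. By Poincar\'e duality, $x_{\pi}$ is a multiple of $[\pt]$ in $K_{0}(M)\otimes\Q$ if and only if $\widehat{A}(M)\ch(V_{\pi})$ lies in $H^{2q}(M,\C)$.

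Since $\widehat{A}(M)$ is invertible, this is equivalent to $\ch(V_{\pi})\in H^{2q}(M,\C)$. By the claim, it means that the components of $\psi_{\pi}$ of degree less than $q$ belong to $J$. We conclude by Lemma \ref{lem:alg}.
\end{proof}

\bigskip
We now consider a single packet. Let $\lambda_{0}$ be a parameter which is dominant for $\Phi^{+}$, and let $F$ be the finite dimensional representation with highest weight $\lambda_{0}-\rho$. The members of $\Pi(F)$ are the representations $\pi_{\lambda}$, where $\lambda$ runs over the elements of $W\lambda_{0}$ which are dominant for $\Phi_{c}^{+}$. So they correspond to the $W_{K}$-orbits in $W\lambda_{0}$. A sum $\pi$ of members of $\Pi(F)$ is described by its multiplicities, which form a $W_{K}$-invariant function $m$ on $W\lambda_{0}$.

\begin{lemma}\label{lem:packet}
For such a sum $\pi$, the identity \eqref{eq:harm} holds for all harmonic polynomials of degree less than $N$ if and only if $m$ is constant.
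\end{lemma}

\begin{proof}
The identity can be written as
\begin{equation}\label{eq:orbit}
\sum_{\lambda\in W\lambda_{0}}m(\lambda)\varepsilon(\lambda)h(\lambda)=0.
\end{equation}
Every function on the finite set $W\lambda_{0}$ is the restriction of a polynomial, and the invariant polynomials are constant on this set. So every function on $W\lambda_{0}$ is the restriction of a harmonic polynomial. The harmonic polynomials of degree less than $N$ form a hyperplane in $\mathcal{H}$. It follows that the functions $m$ on $W\lambda_{0}$ which satisfy \eqref{eq:orbit} for all these polynomials form a space of dimension at most one.

This space contains the constants. Indeed, $\sum_{w\in W}\det(w)h(w\lambda)$ is a $W$-skew polynomial in $\lambda$, and it must vanish if its degree is less than $N$.
\end{proof}

Proposition \ref{prop:rational} ignores the torsion in $K_{0}(M)$. For a stable sum, we can compute the class exactly.

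\begin{proposition}\label{prop:euler}
If every member of $\Pi(F)$ occurs in $\pi$ with multiplicity $m$, and there are no other summands, then
\[
x_{\pi}=(-1)^{q}\,m\,\chi(M)\dim F\cdot[\pt].
\]
\end{proposition}

\begin{proof}
The right hand side of \eqref{eq:weyl} is $m\sum_{w\in W}\det(w)e^{w\lambda_{0}}$. By the Weyl character formula for $F$, and by \eqref{eq:spin}, we obtain an identity
\[
V_{\pi}=m\,F\otimes(S^{+}-S^{-})=(-1)^{q}\,m\,F\otimes(S^{+}-S^{-})^{*}
\]
of virtual representations of $\widetilde{K}$. The class of the Dirac operator on $V\otimes S$ is additive in $V$. The graded Clifford module $S^{*}\otimes S$ is the exterior algebra of $\mathfrak{p}_{\C}^{*}$, graded by parity, and its Dirac operator is $d+d^{*}$. Therefore
\[
x_{\pi}=(-1)^{q}\,m\,[\mathcal{E}_{F}]\cap[d+d^{*}],
\]
where $\mathcal{E}_{F}$ is the bundle on $M$ attached to the restriction of $F$ to $K$. Rosenberg \cite{Ros} proved that $[d+d^{*}]=\chi(M)[\pt]$ in $K_{0}(M)$, for every closed connected manifold $M$. Since $[\mathcal{E}_{F}]\cap[\pt]=\dim F\cdot[\pt]$, we obtain the required formula.
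\end{proof}

\bigskip
\section{Frames and Riesz bases of discrete series}\label{sec:main}

We can now collect the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
The class attached to $\pi^{\oplus r}$ is $rx_{\pi}$. So the theorem follows from Propositions \ref{prop:index} and \ref{prop:rational}. The smooth generators can be replaced by $K$-finite ones, by Proposition \ref{prop:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
If finitely many smooth vectors generate a Riesz basis, then $\pi$ is stable, by Theorem \ref{thm:harmonic} and Lemma \ref{lem:packet}. Conversely, suppose that $\pi$ is stable. By Propositions \ref{prop:euler} and \ref{prop:index}, the integer $n=(-1)^{q}m\chi(M)\dim F$ is positive, and $[E_{\pi}]=n[1]$. Since $\chi(M)=\chi(\Gamma)$, we have $n=m|\chi(\Gamma)|\dim F$. The remaining assertions follow from Proposition \ref{prop:basis}.
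\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $\Gamma$ is an arbitrary lattice, and $\pi$ is irreducible.

Suppose that $\Gamma$ is cocompact and $\delta<n$, or that $\delta>n$. The operators $T_{\bv}$, with $\bv$ a tuple of $K$-finite vectors, are dense in $E^{n}$. Approximating the coisometry or the isometry of Proposition \ref{prop:exist}, we obtain a frame or a Riesz sequence with $K$-finite generators, and with bounds arbitrarily close to $1$. By the same proposition, the elements with the required property form a dense open subset of $E^{n}$. So every tuple of smooth vectors can be approximated, in the norm of $E^{n}$, by $K$-finite tuples with this property. Since $\|v\|\leq\|T_{v}\|$, these tuples are dense in $H^{n}$.

It remains to prove that the conditions are necessary. By Lemmas \ref{lem:density} and \ref{lem:cusp}, we only have to exclude the case $\delta=n$. Suppose then that $\delta=n$, and that $n$ smooth vectors $v_{i}$ generate a frame or a Riesz sequence. By Lemma \ref{lem:density}, they generate a Riesz basis. By Lemma \ref{lem:cusp}, $\Gamma$ is cocompact.

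By Selberg's lemma, $\Gamma$ has a torsion free subgroup $\Gamma'$ of finite index. It embeds in $\Gb$. Let $\gamma_{1},\dots,\gamma_{k}$ be representatives for $\Gamma'\backslash\Gb$. Up to scalars of absolute value $1$, the system \eqref{eq:system} is the union of the $\Gamma'$-orbits of the smooth vectors $\pi(\gamma_{j})v_{i}$. Applying Theorem \ref{thm:stable} to $\Gamma'$, we see that $\pi$ is stable. However, $W$ contains $N$ reflections, and $W_{K}$ contains only $N-q$. So the packet of $\pi$ has $|W|/|W_{K}|\geq2$ members, and $\pi$ is not stable. This contradiction completes the proof.
\end{proof}

\bigskip
\section{Orthonormal orbits of smooth vectors}\label{sec:ortho}

In this section we prove Theorem \ref{thm:ortho}. Replacing $H$ by the closed span of $\pi(G)v$, we may assume that $v$ is cyclic. The span of $\pi(G)v$ is then dense in $H^{\infty}$. We set
\[
c(g)=\max_{j}|\langle\pi(g)e_{j},e_{j}\rangle|.
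\]
This is a bounded continuous function on $G$. We first find points, far from the identity, at which it cannot be increased much by translation.

\begin{lemma}\label{lem:sequence}
There are $r>0$ and a sequence $g_{k}$ in $G$, with $|g_{k}|\to\infty$ and $c(g_{k})>0$, such that
\[
c(xg_{k}y)\leq e^{r(|x|+|y|)}c(g_{k}),\qquad x,y\in G.
\]
\end{lemma}

\begin{proof}
We claim that $c(g)e^{r_{0}|g|}$ is unbounded for some $r_{0}>0$. Suppose that this is false. By \eqref{eq:cw}, the function $f(g)=\overline{\langle\pi(g)e_{1},e_{1}\rangle}$ and all its derivatives then decrease faster than every exponential. Let $I_{\xi,\nu}$ be the principal series induced from a minimal parabolic subgroup, in the compact picture, with an arbitrary complex parameter $\nu$. The operator $I_{\xi,\nu}(f)$ is defined, and it is holomorphic in $\nu$. The function $f$ is an eigenfunction of the Casimir operator, while the eigenvalue of this operator on $I_{\xi,\nu}$ is a nonconstant polynomial in $\nu$. So $I_{\xi,\nu}(f)=0$ for generic $\nu$, and hence for all $\nu$. By the subquotient theorem \cite[\S 3.5]{W1}, $\bar{f}$ is a coefficient of some $I_{\xi,\nu}$. We obtain $\int_{G}|f|^{2}=0$, which is absurd. This proves the claim.

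We can therefore choose $h_{k}\in G$ with $|h_{k}|\to\infty$ and $c(h_{k})\geq e^{-r_{0}|h_{k}|}$. Set $r=2r_{0}$. The function
\[
(x,y)\longmapsto c(xh_{k}y)\,e^{-r(|x|+|y|)}
\]
attains its maximum at some point $(x_{k},y_{k})$. We set $g_{k}=x_{k}h_{k}y_{k}$. The required inequality follows from the maximality and from the subadditivity of $|\cdot|$. Comparing with the value at $(1,1)$, we also have
\[
c(g_{k})\,e^{-r(|x_{k}|+|y_{k}|)}\geq e^{-r_{0}|h_{k}|}.
\]
So $c(g_{k})>0$, and $|x_{k}|+|y_{k}|\leq\frac{1}{2}|h_{k}|+O(1)$. It follows that $|g_{k}|\geq\frac{1}{2}|h_{k}|-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ortho}]
Consider the continuous sesquilinear forms
\[
B_{k}(u,u')=c(g_{k})^{-1}\langle\pi(g_{k})u,u'\rangle,\qquad u,u'\in H^{\infty}.
\]
By \eqref{eq:cw} and Lemma \ref{lem:sequence}, the sequence $B_{k}(u,u')$ is bounded for each pair $(u,u')$. Since $H^{\infty}$ is a Fr\'echet space, the uniform boundedness principle gives a continuous seminorm $\|\cdot\|_{*}$ on $H^{\infty}$ such that
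\begin{equation}\label{eq:equi}
|B_{k}(u,u')|\leq\|u\|_{*}\|u'\|_{*}\qquad\text{for all }k.
\end{equation}

Suppose that $\langle\pi(\gamma)v,v\rangle=0$ for all but finitely many $\gamma\in\Gamma$. Fix $x,y\in G$, and let $\mathcal{U}_{x}$ and $\mathcal{U}_{y}$ be relatively compact open neighborhoods of $x$ and $y$. Since $\Gamma$ is irreducible, the action of $G$ on $G/\Gamma$ is mixing, by the theorem of Howe and Moore \cite{HM}. So for all large $k$, the set $g_{k}\mathcal{U}_{y}\Gamma$ meets $\mathcal{U}_{x}\Gamma$. We can then write
\[
g_{k}y'_{k}=x'_{k}\gamma_{k},\qquad x'_{k}\in\mathcal{U}_{x},\quad y'_{k}\in\mathcal{U}_{y},\quad\gamma_{k}\in\Gamma.
\]
We have $|\gamma_{k}|\to\infty$. Therefore, for large $k$,
\[
B_{k}(\pi(y'_{k})v,\pi(x'_{k})v)=c(g_{k})^{-1}\langle\pi(\gamma_{k})v,v\rangle=0.
\]
The map $g\mapsto\pi(g)v$ is continuous with values in $H^{\infty}$, and the two neighborhoods can be taken arbitrarily small. By \eqref{eq:equi}, we obtain
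\[
\lim_{k\to\infty}B_{k}(\pi(y)v,\pi(x)v)=0,\qquad x,y\in G.
\]
The translates of $v$ span a dense subspace of $H^{\infty}$. Applying \eqref{eq:equi} again, we see that $B_{k}(u,u')$ tends to $0$ for all $u,u'\in H^{\infty}$. But $\max_{j}|B_{k}(e_{j},e_{j})|=1$ for every $k$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{thm:ortho} shows that, for an irreducible lattice, the bases of Theorem \ref{thm:stable} cannot be made orthonormal while the generators remain smooth. We do not know whether the frames of Theorem \ref{thm:main}(1) can be made exactly tight with smooth generators.
\end{remark}

\end{document}
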